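\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Diophantine dimension for nonsingular forms]
{Real values of the Diophantine dimension for nonsingular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{step}{Step}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dd}{\operatorname{dd}}
\newcommand{\ts}{\operatorname{ts}}
\newcommand{\ddns}{\operatorname{dd}^{\mathrm{ns}}}
\newcommand{\tsns}{\operatorname{ts}^{\mathrm{ns}}}
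\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kt}{K_{\mathrm{top}}}

\begin{document}

\begin{abstract}
We prove that every real number $\alpha\ge 0$ is both the
Diophantine dimension and the Tsen rank of a field of characteristic
zero, when these invariants are measured on nonsingular systems of
forms. For $\alpha>1$, the main point is that the integrality of
Hilbert series at a root of unity survives the passage to function
fields of smooth complete intersections.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
Let $F$ be a field and $\alpha\ge 0$ a real number. Consider a system
of forms
\begin{align}\label{system}
f_1,\cdots,f_r\in F[y_1,\cdots,y_N],\quad \deg f_i=d_i\ge 1,
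\end{align}
satisfying the inequality
\begin{align}\label{bound}
N>d_1^{\alpha}+\cdots+d_r^{\alpha}.
\end{align}
The field $F$ is called $T_\alpha$ if every such system has a
non-trivial zero in $F$, and $C_\alpha$ if this holds when $r=1$.
These conditions go back to Tsen~\cite{Ts} and Lang~\cite{La}; see
also~\cite{Na} and \cite[Chapter~5]{Pf}. The \textit{Tsen rank}
$\ts(F)$ and the \textit{Diophantine dimension} $\dd(F)$ are the
infima of the numbers $\alpha$ for which $F$ is $T_\alpha$ and
$C_\alpha$ respectively. For the function field of an $i$-dimensional
complex variety, both are equal to $i$. Nothing in the definition
forces them to be integers, which leads to the following question:

\begin{prob}\label{intro:prob}
Which real numbers occur as the Diophantine dimension, or as the Tsen
rank, of a field?
\end{prob}

These invariants are known to be much more flexible than the
cohomological dimension. Ax~\cite{Ax} found a field of cohomological
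dimension one which is not $C_1$, and Colliot-Th\'el\`ene and
Madore~\cite{CTM} found one over which a smooth cubic surface has no
zero-cycle of degree one. Chipchakov and Paunov~\cite{CP}, who work
with integer exponents, realized every positive integer as the
Diophantine dimension of a quasifinite field. In degree two,
Merkurjev~\cite{Me} showed that the largest dimension of an
anisotropic quadratic form can be any positive even number.
Problem~\ref{intro:prob} differs from the last result in that it asks
for control of all degrees, and for the Tsen rank of all numbers of
equations, over a single field.

In this paper we solve the version of Problem~\ref{intro:prob} for
nonsingular systems. We call the system (\ref{system})
\textit{nonsingular} if it defines a smooth complete intersection
\begin{align*}
Y\subset\bP^{N-1}_F,\quad \dim Y=N-1-r\ge 1.
\end{align*}
Allowing only nonsingular systems in the definitions above, we obtain
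two invariants
\begin{align*}
\ddns(F)\le \tsns(F).
\end{align*}
They are again equal to $i$ for the function field of an
$i$-dimensional complex variety, since the usual examples showing
that the Tsen--Lang bound is sharp are diagonal forms. Our main
theorem is the following:

\begin{thm}\label{intro:main}
For every real number $\alpha>1$, there is a countable field $F$ of
characteristic zero with the following properties:

(i) Over every finite extension of $F$, every nonsingular system
satisfying (\ref{bound}) has a non-trivial zero.

(ii) For every sufficiently large prime $p$, there is a nonsingular
diagonal form of degree $p$ over $F$, in more than $p^{\alpha}-2p$
variables, which has no non-trivial zero over any finite extension of
$F$ of degree prime to $p$.

In particular, $\ddns(L)=\tsns(L)=\alpha$ for every finite extension
$L$ of $F$.
\end{thm}

By (ii), the exponent $\alpha$ remains optimal if one only asks for a
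zero-cycle of degree one, as Kato and Kuzumaki do in~\cite{KK}.

The exponents $\alpha\le 1$ call for a different argument. For
$0<\alpha<1$ it rests on the geometry of very general hypersurfaces
of large degree, and we give it in the Appendix:

\begin{thm}\emph{(Theorem~\ref{thm:small}.)}\label{intro:small}
For every $0\le\alpha\le 1$, there is a field $F$ of characteristic
zero with $\ddns(F)=\tsns(F)=\alpha$.
\end{thm}

Since both invariants are infinite for $\mathbb{R}$, each of them
takes all the values in $[0,\infty]$.

We stress that we do not solve Problem~\ref{intro:prob} in its
original form, where arbitrary singularities are allowed. For the
fields of Theorem~\ref{intro:main} we only obtain $\dd(F)\ge\alpha$,
together with the bound for singular systems in
Remark~\ref{rmk:singular}.

\subsection{Strategy for Theorem~\ref{intro:main} via Hilbert series}
As in~\cite{Me} and \cite{CTM}, the field $F$ is the union of a tower
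of function fields. We adjoin a generic zero to each system which is
required to have one, and we have to show that certain generic
diagonal forms stay anisotropic. So we need a property which implies
anisotropy and which is inherited at each step of the tower.

Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity, and $X$
a smooth hypersurface of degree $p$. For $E\in K_0(X)$, the series
$\sum_{m\ge 0}\chi(E(m))T^m$ is a rational function of $T$, and we
denote its value at $T=\zeta$ by
\begin{align*}
z(E)\in\bQ(\zeta).
\end{align*}
We say that $X$ is \textit{$z$-integral} if all these numbers lie in
$\bZ[\zeta]$. A rational point would give the value $1/(1-\zeta)$, so
a $z$-integral hypersurface has none.

Over $\bC$, the number $z(E)$ also makes sense for a topological
vector bundle $E$. We first bound its denominator:

\begin{prop}\emph{(Proposition~\ref{prop:denom}.)}\label{intro:denom}
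Let $j\ge 1$, and let $X\subset\bP^{2j(p-1)}_{\bC}$ be a smooth
hypersurface of degree $p$. Then $p^jz(\lambda)\in\bZ[\zeta]$ for
every class $\lambda$ in the topological K-group of $X$.
\end{prop}

Next, for a complete intersection $Y$ of multidegree
$(d_1,\cdots,d_r)$, we set
\begin{align}\label{def:Q}
Q_p(Y):=\sum_{i=1}^r(q_i-1),
\end{align}
where $q_i$ is the largest power of $p$ dividing $d_i$. When
$\dim Y>2jQ_p(Y)$, the class of a point of $Y$ can be replaced,
modulo $p^j$, by a combination of line bundles on a linear section of
$Y$. The error is absorbed by Proposition~\ref{intro:denom}, and we
obtain:

\begin{thm}\emph{(Theorem~\ref{thm:persist}.)}\label{intro:persist}
Let $F$ be a countable field of characteristic zero and
$X\subset\bP_F^{2j(p-1)}$ a $z$-integral hypersurface of degree $p$.
If $Y$ is a smooth complete intersection over $F$ with
$\dim Y>2jQ_p(Y)$, then $X$ remains $z$-integral over $F(Y)$.
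\end{thm}

The number $Q_p(Y)$ is additive in the equations of $Y$, and ignores
those of degree prime to $p$. This allows us to treat all systems and
all primes in one tower. Theorem~\ref{intro:main} follows by taking
$j$ close to $p^{\alpha-1}/2$ for each large prime $p$.

For $p=2$ and a quadric $Y$, Theorem~\ref{intro:persist} plays the
role of Merkurjev's index reduction theorem~\cite{Me}, whose proof
uses Swan's computation~\cite{Sw} of the algebraic K-theory of
quadrics. We use topological K-theory in place of that computation.
It has been used in a related way by Antieau and Williams~\cite{AW}
to bound indices of Brauer classes, and in~\cite{Ul} to restrict the
ranks of Ulrich bundles.

The paper is arranged as follows. Section~\ref{sec:pre} introduces
the invariant $z$ and proves Proposition~\ref{intro:denom}.
Section~\ref{sec:ff} proves Theorem~\ref{intro:persist}, in a form
which also covers finite extensions. The fields of
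Theorem~\ref{intro:main} are constructed in Section~\ref{sec:const},
and those of Theorem~\ref{intro:small} in the Appendix.

\section{Preliminary}\label{sec:pre}
We collect here the facts on Hilbert series and on topological
K-theory that we need. All fields have characteristic zero. On a
subvariety of a projective space, we write
\begin{align*}
h:=c_1(\oO(1)),\quad \eta:=1-[\oO(-1)].
\end{align*}
In this section and the next, we fix a prime $p$ and set
$\zeta:=e^{-2\pi\sqrt{-1}/p}$.

\subsection{Hilbert series at a root of unity}
Let $P$ be an integer valued polynomial of degree less than $b$. Then
\begin{align*}
(1-T)^b\sum_{m\ge 0}P(m)T^m\in\bZ[T].
\end{align*}
We define $z(P)$ to be the value at $T=\zeta$ of the rational
function $\sum_{m\ge 0}P(m)T^m$. It is additive in $P$, and satisfies
\begin{align}\label{pole}
z(P)\in(1-\zeta)^{-b}\,\bZ[\zeta].
\end{align}
Let $X\subset\bP^{n-1}_F$ be a smooth hypersurface of degree $p$,
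with $n\ge 3$. For $E\in K_0(X)$, we set
\begin{align*}
P_E(m):=\chi(X,E(m)),\quad z(E):=z(P_E).
\end{align*}
These do not change under extension of the base field.

\begin{lem}\label{lem:basic}
(i) We have $z(\oO_X(e))\in\bZ[\zeta]$ for all $e\in\bZ$.

(ii) If $x\in X$ is a closed point, then $z(\oO_x)\in\bZ[\zeta]$ if
and only if $p$ divides $[F(x):F]$.
\end{lem}
\begin{proof}
The Hilbert series of the homogeneous coordinate ring of $X$, shifted
by $e$, is
\begin{align*}
T^{-e}\,\frac{1-T^p}{(1-T)^n}.
\end{align*}
It vanishes at $T=\zeta$, and it differs from
$\sum_{m\ge 0}\chi(\oO_X(e+m))T^m$ by an element of $\bZ[T,T^{-1}]$.
This proves (i). For (ii), we have $z(\oO_x)=[F(x):F]/(1-\zeta)$ and
$(1-\zeta)\bZ[\zeta]\cap\bZ=p\bZ$.
\end{proof}

\begin{defi}\label{defi:int}
A smooth hypersurface $X$ of degree $p$ over $F$ is called
$z$-integral if $z(E)\in\bZ[\zeta]$ for all $E\in K_0(X)$.
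\end{defi}

By Lemma~\ref{lem:basic} (ii), all closed points of a $z$-integral
hypersurface have degree divisible by $p$.

\begin{rmk}
The invariant $z$ is a normalization of the central charge $Z_G$ of
graded matrix factorizations, introduced by Walcher~\cite{Wa} and
studied by Toda~\cite{To}. Indeed, let $P^{\bullet}$ be a graded
matrix factorization of the equation of $X$, and $E$ the sheaf
associated with the cokernel of $P^0\to P^1$. Evaluating the Hilbert
series of this cokernel at $\zeta$ gives
\begin{align*}
z(E)\equiv -(1-\zeta)^{-n}Z_G(P^{\bullet}) \mod \bZ[\zeta].
\end{align*}
\end{rmk}

\subsection{Topological classes on complete intersections}
For a finite CW complex $M$, we denote by $\Kt(M)$ the Grothendieck
ring of complex topological vector bundles on $M$. Complex projective
varieties are given their classical topology. The following
consequence of the Lefschetz theorem says that, below the middle
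dimension, every class is a polynomial in $\eta$.

\begin{lem}\label{lem:Lef}
For $1\le k\le s$, let $Y_k$ be a smooth complete intersection over
$\bC$, and $Z_k\subset Y_k$ a transverse linear section of dimension
$a\ge 0$. Suppose that $2a<\dim Y_k$ for all $k$. Then for any class
$\eE\in\Kt(M\times\prod_kY_k)$, we can write
\begin{align*}
\eE|_{M\times\prod_kZ_k}
=\sum_{I\in\{0,\cdots,a\}^s}
\lambda_I\boxtimes\eta^{I_1}\boxtimes\cdots\boxtimes\eta^{I_s},
\quad \lambda_I\in\Kt(M),
\end{align*}
where $\lambda_0$ is the restriction of $\eE$ to $M\times\{y\}$ for
any point $y\in\prod_kY_k$.
\end{lem}
\begin{proof}
By the Lefschetz hyperplane theorem, the map $Y_k\to\bC\bP^{\infty}$
classifying $\oO(1)$ is bijective on $\pi_i$ for $i<\dim Y_k$, and
surjective for $i=\dim Y_k$. (One may first deform $Y_k$ so that all
partial intersections of its defining hypersurfaces are smooth.)
Hence for a CW complex $A$ of real dimension less than
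$\dim_{\bC}Y_k$, pulling back $h$ gives a bijection
\begin{align}\label{homotopy}
[A,Y_k]\stackrel{\sim}{\to}H^2(A,\bZ).
\end{align}
Taking $A=\bP^a$, we find a continuous map
$\iota_k\colon\bP^a\to Y_k$ with $\iota_k^{\ast}h=h$. A general
linear projection gives a map $g_k\colon Z_k\to\bP^a$ with
$g_k^{\ast}\oO(1)\cong\oO(1)$. By (\ref{homotopy}) for $A=Z_k$, the
composition $\iota_k\circ g_k$ is homotopic to the inclusion
$Z_k\subset Y_k$.

Thus the restriction of $\eE$ is the pull-back by the maps $g_k$ of
the class
\begin{align*}
(\mathrm{id}_M\times\iota_1\times\cdots\times\iota_s)^{\ast}\eE
\in\Kt(M\times(\bP^a)^s).
\end{align*}
By the projective bundle theorem, this ring is
\begin{align*}
\Kt(M)[\eta_1,\cdots,\eta_s]/(\eta_1^{a+1},\cdots,\eta_s^{a+1}).
\end{align*}
This gives the expansion. The last assertion follows since $\eta$
restricts to zero at a point and $\prod_kY_k$ is connected.
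\end{proof}

\subsection{A bound on the denominators}
Let $X$ be a smooth hypersurface over $\bC$. For $\lambda\in\Kt(X)$,
we set
\begin{align*}
P_\lambda(m):=\int_X\ch(\lambda)\,e^{mh}\td_X.
\end{align*}
This polynomial is integer valued, by the integrality theorem of
Atiyah and Hirzebruch~\cite{AH}. So $z(\lambda):=z(P_\lambda)$ is
defined. By the Hirzebruch--Riemann--Roch theorem, this agrees with
the previous definition on algebraic classes.

\begin{prop}\label{prop:denom}
Let $j\ge 1$, and let $X\subset\bP^{2j(p-1)}_{\bC}$ be a smooth
hypersurface of degree $p$. Then
\begin{align*}
p^jz(\lambda)\in\bZ[\zeta]\ \mbox{ for all }\lambda\in\Kt(X).
\end{align*}
\end{prop}
\begin{proof}
Set $b=j(p-1)$, so that $\dim X=2b-1$. Let $Z\subset X$ be a
transverse linear section of codimension $b$. Since
$2\dim Z=2b-2<\dim X$, Lemma~\ref{lem:Lef} with $M$ a point gives
$\lambda|_Z=\phi(\eta)$ for a polynomial $\phi$ with integer
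coefficients. We put
\begin{align*}
\mu:=\lambda-\phi(\eta)\in\Kt(X).
\end{align*}
The $b$-th backward difference of $P_\mu$ is
\begin{align*}
\int_X\ch(\mu)\,e^{mh}(1-e^{-h})^b\td_X
=\int_Z\ch(\mu|_Z)\,e^{mh}\td_Z=0.
\end{align*}
Hence $\deg P_\mu<b$. As $(1-\zeta)^{p-1}$ is $p$ times a unit of
$\bZ[\zeta]$, we obtain $p^jz(\mu)\in\bZ[\zeta]$ from (\ref{pole}).
Finally $z(\phi(\eta))\in\bZ[\zeta]$ by Lemma~\ref{lem:basic} (i).
\end{proof}

\section{Function fields of complete intersections}\label{sec:ff}
We now show that $z$-integrality is preserved when we adjoin a
generic point of a complete intersection of large dimension.

\subsection{Summary of the result}
Let $L/F$ be a finite extension, and $Y$ a smooth complete
intersection of positive dimension over $L$. Its Weil restriction
\begin{align*}
V:=R_{L/F}Y
\end{align*}
is a smooth, projective and geometrically integral variety over $F$,
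and $Y$ has a point over the field $L\otimes_FF(V)$. Recall the
number $Q_p(Y)$ from (\ref{def:Q}).

\begin{thm}\label{thm:persist}
Let $F$ be countable, $j\ge 1$, and let $X\subset\bP_F^{2j(p-1)}$ be
a $z$-integral hypersurface of degree $p$. Suppose that
\begin{align}\label{dimY}
\dim Y>2jQ_p(Y).
\end{align}
Then $X_{F(V)}$ is $z$-integral.
\end{thm}

Theorem~\ref{intro:persist} is the case $L=F$. The proof is given in
Subsection~\ref{subsec:proof}, after an elementary congruence.

\subsection{Approximation of the class of a point}
We set $a:=jQ_p(Y)$. By (\ref{dimY}) and Bertini's theorem, there is
a transverse linear section $Z\subset Y$ of dimension $a$, defined
over $L$. It is a complete intersection in $\bP^{a+r}_L$ with the
same multidegree $(d_1,\cdots,d_r)$ as $Y$.

\begin{lem}\label{lem:point}
There is a polynomial $\xi$ with integer coefficients such that
\begin{align*}
\chi(Z,\xi(\eta))\equiv 1 \mod p^j,\qquad
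\chi(Z,\xi(\eta)\,\eta^i)\equiv 0 \mod p^j \quad (i\ge 1).
\end{align*}
\end{lem}
\begin{proof}
Let us set
\begin{align*}
\Phi(u):=\prod_{i=1}^r\frac{1-(1-u)^{d_i}}{u}\in\bZ[u].
\end{align*}
By the Koszul resolution, we have $[\oO_Z]=\eta^r\Phi(\eta)$ in
$K_0(\bP^{a+r})$. Since $\eta^r$ is the class of a linear subspace
$\bP^a$, every $\phi\in\bZ[u]$ satisfies
\begin{align}\label{chiZ}
\chi(Z,\phi(\eta))=\chi(\bP^a,\Phi(\eta)\phi(\eta)).
\end{align}

Write $d_i=q_im_i$, where $q_i$ is a power of $p$ and $m_i$ is prime
to $p$. Modulo $p$, we have
\begin{align*}
1-(1-u)^{d_i}\equiv(1-(1-u)^{m_i})^{q_i}
=u^{q_i}(m_i+\cdots)^{q_i}.
\end{align*}
Therefore $\Phi=u^{Q_p(Y)}v+pw$ for some $v,w\in\bZ[u]$, with $v(0)$
prime to $p$. In the ring
\begin{align*}
A:=\bZ[u]/(p^j,u^{a+1}),
\end{align*}
the element $v$ is a unit, and
\begin{align*}
u^av^j=(\Phi-pw)^j\in\Phi A.
\end{align*}
So there is $\xi\in\bZ[u]$ with $\Phi\xi=u^a$ in $A$. As
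$\eta^{a+1}=0$ on $\bP^a$, the identity (\ref{chiZ}) gives
\begin{align*}
\chi(Z,\xi(\eta)\,\eta^i)\equiv\chi(\bP^a,\eta^{a+i}) \mod p^j.
\end{align*}
The right hand side is $1$ for $i=0$, and $0$ for $i\ge 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:persist}}\label{subsec:proof}
\begin{proof}
We fix an embedding $F\subset\bC$, let $\overline{F}\subset\bC$ be
the algebraic closure of $F$, and set
\begin{align*}
\Sigma:=\Hom_F(L,\overline{F}),\quad
\Gamma:=\Gal(\overline{F}/F),\quad
U:=R_{L/F}Z\subset V.
\end{align*}
Then $V_{\bC}=\prod_{\sigma\in\Sigma}Y_\sigma$ and
$U_{\bC}=\prod_{\sigma\in\Sigma}Z_\sigma$, where the subscript
$\sigma$ denotes base change to $\bC$ along $\sigma$. Let
$E\in K_0(X_{F(V)})$. We show that $z(E)\in\bZ[\zeta]$ in three
steps.

\begin{step}
Extension of $E$ to $X\times V$.
\end{step}
Coherent sheaves on the generic fiber of $X\times V\to V$ extend to
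$X\times V$. Since this variety is smooth and projective, the
extensions have finite resolutions by vector bundles. Hence $E$ is
the restriction of a class $\eE\in K_0(X\times V)$.

We have $2a<\dim Y$ by (\ref{dimY}), so Lemma~\ref{lem:Lef} applies
to the topological class of $\eE_{\bC}$, with $M=X_{\bC}$. It gives
\begin{align}\label{expand}
\eE|_{X_{\bC}\times U_{\bC}}
=\sum_{I\in\{0,\cdots,a\}^{\Sigma}}
\lambda_I\boxtimes\prod_{\sigma\in\Sigma}\eta_\sigma^{I_\sigma},
\quad\lambda_I\in\Kt(X_{\bC}),
\end{align}
where $\eta_\sigma$ is pulled back from $Z_\sigma$. The Hilbert
polynomials of the fibers of $\eE$ over the connected variety $V$ are
all equal. Therefore
\begin{align}\label{generic}
z(E)=z(\lambda_0).
\end{align}

\begin{step}
Classes on $X$ defined over $F$.
\end{step}
For $\mathbf{e}=(e_\sigma)\in\bZ^{\Sigma}$, let $\oO(\mathbf{e})$ be
the exterior tensor product of the line bundles
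$\oO_{Z_\sigma}(e_\sigma)$, and set
\begin{align*}
P_{\mathbf{e}}(m):=\chi\bigl(X_{\bC}\times U_{\bC},\,
\eE\otimes(\oO_X(m)\boxtimes\oO(\mathbf{e}))\bigr).
\end{align*}
The group $\Gamma$ acts on $\bZ^{\Sigma}$ by permutations. Let $F'$
be the fixed field of the stabilizer of $\mathbf{e}$. Then
$\oO(\mathbf{e})$ is defined on $U_{F'}$. Indeed, write
$L\otimes_FF'$ as a product of fields $L_k$. These factors correspond
to the orbits of the stabilizer on $\Sigma$, and $\mathbf{e}$ takes a
constant value $e_k$ on each of them. If $\pi_k\colon U_{L_k}\to Z$
is the tautological map, then $\oO(\mathbf{e})$ is the tensor product
of the norms of the line bundles $\pi_k^{\ast}\oO_Z(e_k)$ along
$U_{L_k}\to U_{F'}$.

We push forward $\eE\otimes\oO(\mathbf{e})$ along
$X\times_FU_{F'}\to X$. The result is a class in $K_0(X)$, whose
Hilbert polynomial is the sum of the $P_{\mathbf{e}'}$ over the orbit
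$\Gamma\mathbf{e}$. Since $X$ is $z$-integral, we obtain
\begin{align}\label{orbit}
\sum_{\mathbf{e}'\in\Gamma\mathbf{e}}z(P_{\mathbf{e}'})\in\bZ[\zeta].
\end{align}

\begin{step}
Comparison modulo $p^j$.
\end{step}
Let $\xi$ be as in Lemma~\ref{lem:point}. We expand
$\xi(\eta)=\sum_ec_e[\oO(e)]$ with $c_e\in\bZ$, and set
\begin{align*}
\Xi:=\prod_{\sigma\in\Sigma}\xi(\eta_\sigma)
=\sum_{\mathbf{e}}\Bigl(\prod_{\sigma\in\Sigma}c_{e_\sigma}\Bigr)
[\oO(\mathbf{e})]\in K_0(U_{\bC}).
\end{align*}
The coefficients in this sum are constant on $\Gamma$-orbits. By
(\ref{orbit}), the polynomial
\begin{align*}
P(m):=\chi\bigl(X_{\bC}\times U_{\bC},\,
\eE\otimes(\oO_X(m)\boxtimes\Xi)\bigr)
\end{align*}
satisfies $z(P)\in\bZ[\zeta]$. On the other hand, by (\ref{expand})
and the Hirzebruch--Riemann--Roch theorem, we have
\begin{align*}
P=\sum_In_IP_{\lambda_I},\quad
n_I:=\prod_{\sigma\in\Sigma}
\chi(Z_\sigma,\xi(\eta)\,\eta^{I_\sigma}).
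\end{align*}
Lemma~\ref{lem:point} shows that $n_0-1$ and the $n_I$ with $I\neq 0$
are divisible by $p^j$. Hence by Proposition~\ref{prop:denom},
\begin{align*}
z(P)-z(\lambda_0)
=(n_0-1)z(\lambda_0)+\sum_{I\neq 0}n_Iz(\lambda_I)\in\bZ[\zeta].
\end{align*}
Together with (\ref{generic}), this gives $z(E)\in\bZ[\zeta]$.
\end{proof}

\section{Construction of the fields}\label{sec:const}
We first find $z$-integral hypersurfaces over a purely transcendental
field. We then build the tower and deduce Theorem~\ref{intro:main}.

\subsection{Generic diagonal hypersurfaces}
\begin{lem}\label{lem:generic}
Let $k$ be a field and $a_1,\cdots,a_n$ indeterminates, with
$n\ge 3$. For every prime $p$, the hypersurface
\begin{align*}
X=(a_1y_1^p+\cdots+a_ny_n^p=0)\subset\bP^{n-1}_{k(a_1,\cdots,a_n)}
\end{align*}
is $z$-integral.
\end{lem}
\begin{proof}
Let $\xX\subset\mathbb{A}^n_k\times\bP^{n-1}_k$ be defined by the
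same equation. It is the total space of a vector bundle on
$\bP^{n-1}_k$, namely the kernel of the surjection
\begin{align*}
(y_1^p,\cdots,y_n^p)\colon\oO^{\oplus n}\twoheadrightarrow\oO(p).
\end{align*}
By homotopy invariance, $K_0(\xX)$ is generated by the line bundles
$\oO(e)$. The restriction from $K_0(\xX)$ to the K-group of the
generic fiber $X$ of $\xX\to\mathbb{A}^n_k$ is surjective. So the
result follows from Lemma~\ref{lem:basic} (i).
\end{proof}

\subsection{A tower of function fields}
Let $\pP$ be a set of primes, and choose an integer $j_p\ge 1$ for
each $p\in\pP$. We call a smooth complete intersection $Y$
\textit{admissible} if
\begin{align}\label{admissible}
\dim Y\ge 1,\quad \dim Y>2j_pQ_p(Y)\ \mbox{ for all }p\in\pP.
\end{align}

\begin{thm}\label{thm:tower}
There is a countable field $F$ of characteristic zero with the
following properties:

(i) Every admissible complete intersection over a finite extension
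$L$ of $F$ has an $L$-point.

(ii) For every $p\in\pP$, there is a smooth diagonal hypersurface
$X_p\subset\bP_F^{2j_p(p-1)}$ of degree $p$, all of whose closed
points have degree divisible by $p$.
\end{thm}
\begin{proof}
Set $n_p:=2j_p(p-1)+1$. Let $F_0$ be generated over $\bQ$ by
indeterminates $a_{p,i}$, for $p\in\pP$ and $1\le i\le n_p$, and let
\begin{align*}
X_p:=\Bigl(\sum_{i=1}^{n_p}a_{p,i}\,y_i^p=0\Bigr)
\subset\bP^{n_p-1}_{F_0}.
\end{align*}
We call a countable extension of $F_0$ \textit{good} if every $X_p$
is $z$-integral over it. By Lemma~\ref{lem:generic}, the field $F_0$
is good. The union of an increasing sequence of good fields is good,
because a vector bundle over the union is defined over one of them.

Given a good field $F_i$, we construct a good extension $F_{i+1}$ as
follows. Up to isomorphism, there are countably many pairs
$(L_\nu,Y_\nu)$, $\nu\ge 1$, consisting of a finite extension $L_\nu$
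of $F_i$ and an admissible complete intersection $Y_\nu$ over
$L_\nu$. We set
\begin{align*}
V_\nu:=R_{L_\nu/F_i}Y_\nu,\quad
k_0:=F_i,\quad
k_\nu:=F_i(V_1\times\cdots\times V_\nu).
\end{align*}
The varieties $V_\nu$ are geometrically integral. Hence
$L_\nu\otimes_{F_i}k_{\nu-1}$ is a field, and $k_\nu$ is the function
field of the Weil restriction of $Y_\nu$ from this field to
$k_{\nu-1}$. By Theorem~\ref{thm:persist}, applied for each
$p\in\pP$, and by induction on $\nu$, all the fields $k_\nu$ are
good. So is their union, which we take as $F_{i+1}$.

The field $F:=\bigcup_iF_i$ is good, so (ii) holds by
Lemma~\ref{lem:basic} (ii). To check (i), let $Y$ be admissible over
a finite extension $L$ of $F$. For large $i$, there is a finite
extension $L'$ of $F_i$ with $L=L'\otimes_{F_i}F$, over which $Y$ is
defined. By the construction, $Y$ has a point over
$L'\otimes_{F_i}F_{i+1}\subset L$.
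\end{proof}

\subsection{Proof of Theorem~\ref{intro:main}}
\begin{proof}
Let $\pP$ be the set of primes $p$ with $p^{\alpha}\ge 2p$. It
contains all sufficiently large primes, since $\alpha>1$. For
$p\in\pP$, we set
\begin{align*}
j_p:=\left\lfloor\frac{p^{\alpha}-2}{2(p-1)}\right\rfloor\ge 1,
\end{align*}
and we let $F$ be the field given by Theorem~\ref{thm:tower}. The
equation of $X_p$ has
\begin{align*}
2j_p(p-1)+1>p^{\alpha}-2p
\end{align*}
variables, which proves (ii).

For (i), let $Y$ be defined by a nonsingular system satisfying
(\ref{bound}). We check that $Y$ is admissible. Let $p\in\pP$. If $p$
divides none of the $d_i$, then $Q_p(Y)=0$ and (\ref{admissible})
holds at $p$. Suppose that $p$ divides some $d_i$. The function
\begin{align*}
q\mapsto\frac{q^{\alpha}-2}{q-1}
=\frac{q^{\alpha}-1}{q-1}-\frac{1}{q-1}
\end{align*}
is increasing for $q>1$, by the convexity of $q^{\alpha}$. Hence
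$q^{\alpha}-2\ge 2j_p(q-1)$ for all $q\ge p$. With $q_i$ as in
(\ref{def:Q}), we obtain
\begin{align*}
\dim Y=N-1-r&>\sum_{i=1}^r(d_i^{\alpha}-1)-1\\
&\ge\sum_{p\mid d_i}(q_i^{\alpha}-2)\\
&\ge 2j_pQ_p(Y).
\end{align*}
So $Y$ is admissible, and (i) follows.

Finally, let $L$ be a finite extension of $F$. By (i), we have
$\tsns(L)\le\alpha$. Let $0\le\beta<\alpha$. For a large prime $p$,
we have $p>[L:F]$ and $p^{\alpha}-2p>p^{\beta}$. Then the equation of
$X_p$ is a nonsingular form of degree $p$, in more than $p^{\beta}$
variables, with no non-trivial zero over $L$. Therefore
$\ddns(L)\ge\alpha$, and both invariants are equal to $\alpha$.
\end{proof}

\begin{rmk}\label{rmk:singular}
Consider an arbitrary system (\ref{system}) over the field $F$ of
Theorem~\ref{intro:main}. Let $\delta$ be the dimension of the affine
cone of those common zeros at which the Jacobian matrix has rank less
than $r$, with $\delta=0$ if there are none. Restricting to a general
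linear subspace of codimension $\delta$, we see that the system has a
non-trivial zero as soon as
\begin{align*}
N-\delta>d_1^{\alpha}+\cdots+d_r^{\alpha}.
\end{align*}
Our method does not remove $\delta$ from this inequality. If $Y$ is
singular, the class $E$ in Step~1 of Subsection~\ref{subsec:proof}
need not extend to a class of vector bundles on $X\times V$.
\end{rmk}

\section{Appendix: the exponents at most one}
Here we prove Theorem~\ref{intro:small}. For $0<\alpha<1$, the
anisotropic forms will define hypersurfaces of general type, and we
show that they receive no non-constant maps from the varieties used
in the tower. Fields which avoid the points of a fixed curve were
constructed in a similar spirit by Johnson and Ye~\cite{JY}.

\subsection{Maps to very general hypersurfaces}
We use the following result of Ein and Voisin, in a weaker form than
they proved it.

\begin{thm}\emph{(\cite{Ein}, \cite{Vo};
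cf.~\cite[Section~3]{BDELU})}\label{thm:EV}
Let $X\subset\bP^{n-1}_{\bC}$ be a very general hypersurface of
degree $d\ge 2n$, with $n\ge 3$. If $g\colon S\to X$ is a
desingularization of an irreducible subvariety of positive dimension,
then
\begin{align*}
H^0(S,\omega_S\otimes g^{\ast}\oO_X(2n-d))\neq 0.
\end{align*}
\end{thm}

Let us fix $0<\alpha<1$, and set
\begin{align*}
c:=1-2^{-\alpha},\quad B:=(3/c)^{1/\alpha},\quad
D_n:=2n+\bigl\lceil(n/c)^{1/\alpha}+2^BB\bigr\rceil.
\end{align*}
Since $1/\alpha>1$, we have
\begin{align}\label{limit}
\lim_{n\to\infty}\frac{\log n}{\log D_n}=\alpha.
\end{align}

\begin{lem}\label{lem:nomap}
Let $X\subset\bP^{n-1}_{\bC}$ be a very general hypersurface of
degree $D_n$, with $n\ge 3$. Let $Y$ be defined by a nonsingular
system over $\bC$ satisfying (\ref{bound}). Then every rational map
$Y\dashrightarrow X$ is constant.
\end{lem}
\begin{proof}
Eliminating a linear equation preserves (\ref{bound}), so we may
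assume that all $d_i\ge 2$. Then $d_i^{\alpha}-1\ge cd_i^{\alpha}$.
With $m=\dim Y$, the inequality (\ref{bound}) reads
$\sum_i(d_i^{\alpha}-1)<m+1$. As $\alpha<1$, it follows that
\begin{align}\label{sumd}
\sum_id_i\le\Bigl(\sum_id_i^{\alpha}\Bigr)^{1/\alpha}
<\Bigl(\frac{m+1}{c}\Bigr)^{1/\alpha}.
\end{align}

Suppose that there is a non-constant rational map, and let $S$ be a
desingularization of the closure of its image. By
Theorem~\ref{thm:EV}, there is a non-zero holomorphic form of top
degree on $S$, and it pulls back to a non-zero holomorphic form on
$Y$. By the Lefschetz theorem, $H^0(Y,\Omega_Y^i)=0$ for $0<i<m$.
Hence $m=\dim S\le n-2$, and $Y\dashrightarrow S$ is generically
finite.

This map is a morphism outside a subset of codimension at least two.
So $\oO_X(1)$ pulls back to a divisor class $H'$ on $Y$, which is
effective and non-zero. Pulling back the section in
Theorem~\ref{thm:EV}, we see that
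\begin{align}\label{effective}
K_Y-(D_n-2n)H'=\Bigl(\sum_id_i-N\Bigr)h-(D_n-2n)H'
\end{align}
is effective.

If $m\ge 3$, then $\Pic(Y)=\bZ h$, and $H'$ is a positive multiple of
$h$. By (\ref{sumd}), we obtain
\begin{align*}
D_n-2n\le\sum_id_i-N<(n/c)^{1/\alpha}.
\end{align*}
If $m\le 2$, then $\sum_id_i<B$ by (\ref{sumd}), and so
$\prod_id_i<2^B$. Intersecting (\ref{effective}) with $h^{m-1}$, we
obtain
\begin{align*}
D_n-2n\le\Bigl(\sum_id_i-N\Bigr)\prod_id_i<2^BB.
\end{align*}
Both inequalities contradict the definition of $D_n$.
\end{proof}

\subsection{The fields for $0\le\alpha\le 1$}
\begin{thm}\label{thm:small}
For every $0\le\alpha\le 1$, there is a field $F$ of characteristic
zero with $\ddns(F)=\tsns(F)=\alpha$.
\end{thm}
\begin{proof}
For $\alpha=0$ we take $F=\bC$. For $\alpha=1$ we take $F=\bC(t)$. It
is $T_1$ by Tsen's theorem, and the forms $\sum_{i=1}^{d}t^iy_i^d$
are anisotropic over it.

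Let $0<\alpha<1$. Let $F_0$ be generated over $\bQ$ by the
coefficients of independent generic forms $W_n$, for $n\ge 3$, where
$W_n$ has degree $D_n$ and $n$ variables. Let $X_n$ be the smooth
hypersurface $(W_n=0)$. We have $X_n(F_0)=\emptyset$. Indeed, a point
would specialize to a non-trivial rational zero of any form over
$\bQ$ of degree $D_n$ in $n$ variables. But the norm form of a number
field of degree $D_n$, restricted to an $n$-dimensional subspace, has
no such zero.

Let $k$ be a countable extension of $F_0$ with $X_n(k)=\emptyset$,
and let $Y$ be defined by a nonsingular system over $k$ satisfying
(\ref{bound}). We claim that $X_n(k(Y))=\emptyset$. We can choose an
embedding $k\subset\bC$ under which $X_n$ is very general. A point of
$X_n$ over $k(Y)$ is a rational map $Y\dashrightarrow X_n$ over $k$,
and it is constant by Lemma~\ref{lem:nomap}. Since $Y$ is
geometrically integral, its image is a $k$-point of $X_n$. This
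contradiction proves the claim.

As in the proof of Theorem~\ref{thm:tower}, we now adjoin to $F_0$,
one after another, the function fields of all such $Y$ over $F_0$. We
repeat this countably many times, and let $F$ be the union. Then
$\tsns(F)\le\alpha$. By the claim, $X_n(F)=\emptyset$ for all $n$, so
(\ref{limit}) gives $\ddns(F)\ge\alpha$.
\end{proof}

\begin{thebibliography}{BDELU}

\bibitem[AW]{AW}
B.~Antieau and B.~Williams, \emph{The period-index problem for twisted
topological K-theory}, Geom.~Topol. \textbf{18} (2014), 1115--1148.

\bibitem[AH]{AH}
M.~F.~Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems for
differentiable manifolds}, Bull.~Amer.~Math.~Soc. \textbf{65} (1959),
276--281.

\bibitem[Ax]{Ax}
J.~Ax, \emph{A field of cohomological dimension $1$ which is not
$C_1$}, Bull.~Amer.~Math.~Soc. \textbf{71} (1965), 717.

\bibitem[BDELU]{BDELU}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery,
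\emph{Measures of irrationality for hypersurfaces of large degree},
Compos.~Math. \textbf{153} (2017), 2368--2393.

\bibitem[CP]{CP}
I.~D.~Chipchakov and B.~Paunov, \emph{Quasifinite fields of prescribed
characteristic and Diophantine dimension}, arXiv:2303.04112.

\bibitem[CTM]{CTM}
J.-L.~Colliot-Th\'el\`ene and D.~Madore, \emph{Surfaces de del Pezzo
sans point rationnel sur un corps de dimension cohomologique un},
J.~Inst.~Math.~Jussieu \textbf{3} (2004), 1--16.

\bibitem[Ein]{Ein}
L.~Ein, \emph{Subvarieties of generic complete intersections},
Invent.~Math. \textbf{94} (1988), 163--169.

\bibitem[JY]{JY}
W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, preprint, 2023.

\bibitem[KK]{KK}
K.~Kato and T.~Kuzumaki, \emph{The dimension of fields and algebraic
K-theory}, J.~Number Theory \textbf{24} (1986), 229--244.\bibitem[La]{La}
S.~Lang, \emph{On quasi algebraic closure}, Ann.~of Math. \textbf{55}
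(1952), 373--390.

\bibitem[Me]{Me}
A.~S.~Merkurjev, \emph{Simple algebras and quadratic forms},
Math.~USSR Izv. \textbf{38} (1992), 215--221.

\bibitem[Na]{Na}
M.~Nagata, \emph{Note on a paper of Lang concerning quasi algebraic
closure}, Mem.~Coll.~Sci.~Univ.~Kyoto Ser.~A \textbf{30} (1957),
237--241.

\bibitem[Pf]{Pf}
A.~Pfister, \emph{Quadratic forms with applications to algebraic
geometry and topology}, London Math.~Soc.~Lecture Note Ser., vol.~217,
Cambridge University Press, 1995.

\bibitem[Sw]{Sw}
R.~G.~Swan, \emph{K-theory of quadric hypersurfaces}, Ann.~of Math.
\textbf{122} (1985), 113--153.

\bibitem[To]{To}
Y.~Toda, \emph{Gepner type stability condition via Orlov/Kuznetsov
equivalence}, arXiv preprint, 2013.

\bibitem[Ts]{Ts}
C.~C.~Tsen, \emph{Zur Stufentheorie der
quasi-algebraisch-Abgeschlossenheit kommutativer K\"orper}, J.~Chinese
Math.~Soc. \textbf{1} (1936), 81--92.

\bibitem[Ul]{Ul}
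\emph{A K-theory obstruction to ranks of Ulrich bundles}, preprint,
arXiv:2612.10140.

\bibitem[Vo]{Vo}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on
hypersurfaces}, J.~Differential Geom. \textbf{44} (1996), 200--213;
correction, ibid. \textbf{49} (1998), 601--611.

\bibitem[Wa]{Wa}
J.~Walcher, \emph{Stability of Landau--Ginzburg branes},
J.~Math.~Phys. \textbf{46} (2005), arXiv:hep-th/0412274.

\end{thebibliography}
\end{document}
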